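\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\title[A direct proof for the torsion of a cone]{A direct proof of the formula for the analytic torsion of the cone over an odd dimensional manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{corol}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\e}{{\rm e}}
\newcommand{\ep}{\epsilon}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\Str}{Str}
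\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}

\begin{abstract}
By a theorem of Hartmann and Spreafico, the logarithm of the analytic torsion of the cone over a closed orientable manifold of odd dimension has three parts: a combination of Betti numbers, half the logarithm of the torsion of the boundary, and a local term equal to the boundary anomaly of Br\"uning and Ma. We give a short and direct proof. The decomposition comes from the Riccati equation of the Bessel functions. The local term is then evaluated by Patodi's cancellation argument on the section. The proof uses no conical frustum, and neither the Cheeger--M\"uller theorem nor the anomaly theorem of Br\"uning and Ma.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and statement of the results}
\label{s1}

On a closed manifold, the analytic torsion of Ray and Singer \cite{RS} equals the Reidemeister torsion, by the theorem of Cheeger \cite{Che1} and M\"uller \cite{Mul}. A boundary adds two corrections. One is a multiple of its Euler characteristic \cite{Luc}. The other, found by Br\"uning and Ma \cite{BM,BM2}, is an explicit integral $A_{\rm BM,abs}$ over the boundary, which vanishes if the metric is a product there. Cheeger's spectral theory of conical singularities \cite{Che2} makes it possible to define the analytic torsion of a cone too \cite{Dar}, and to ask which of these terms it contains.

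For a section of odd dimension the answer is due to Hartmann and Spreafico \cite{HS2} and to Vertman \cite{Ver1,Ver2}. Their proofs have two stages. First, Spreafico's theory of double sequences \cite{Spr} and the uniform expansions of the Bessel functions give a formula for the torsion, in which a complicated combination of residues appears. Second, the calculation is repeated on a conical frustum. This is a smooth manifold, so the theorem of Br\"uning and Ma applies to it and identifies the combination of residues with $A_{\rm BM,abs}$. The frustum is also used in \cite{MV,HS3}, where sections of even dimension are treated. As far as we know, the two local expressions have been compared directly only for spheres \cite{HS1,HS2,Har}, for flat tori \cite{MV}, and in dimension at most five \cite{HS2}. In \cite[Section 9.3]{HS2} a direct comparison in general is regarded as a hard problem, since it seems to require the higher heat coefficients of the section. In this paper we make that comparison, and we also replace the first stage by an elementary argument.

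We fix the notation. Throughout, $(W,g)$ is a closed connected oriented Riemannian manifold of dimension $m=2p-1$, with Betti numbers $r_q$ and Laplace operator $\tilde\Delta^{(q)}$ on $q$-forms. The cone $C_lW$ is the completion of $(0,l]\times W$ in the metric $dx\otimes dx+x^2g$. Let $d_{\max}$ be the maximal $L^2$ extension of the exterior derivative on $(0,l)\times W$. The Laplace operator with absolute boundary conditions is $\Delta_{\rm abs}=d_{\max}^*d_{\max}+d_{\max}d_{\max}^*$. Zeta functions are sums over the positive eigenvalues, and
\[
t(s)=\frac12\sum_{q=0}^{m+1}(-1)^q q\,\zeta(s,\Delta^{(q)}_{\rm abs}),\qquad \log T_{\rm abs}(C_lW)=t'(0).
\]
The continuation of $t(s)$ to $s=0$ will come out of the proof. The torsion $T(W,g)$ is defined in the same way from $\tilde\Delta$. We put $\alpha_q=q-p+1$. The following two theorems are Theorems 1.1 and 1.3 of \cite{HS2}.

\begin{theo}\label{t1}
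The analytic torsion of the cone is
\[
\log T_{\rm abs}(C_lW)=\frac12\sum_{q=0}^{p-1}(-1)^{q+1}r_q\log\frac{2(p-q)}{l}+\frac12\log T(W,l^2g)+{\rm S}(\partial C_lW),
\]
with singular term
\[
{\rm S}(\partial C_lW)=\frac12\sum_{q=0}^{p-1}\sum_{j=0}^{p-1}\sum_{k=0}^{j}\Phi_{2k+1,q}(0)\binom{-\frac12-k}{j-k}\alpha_q^{2(j-k)}\sum_{i=0}^q(-1)^i\Res_{s=j+\frac12}\zeta(s,\tilde\Delta^{(i)}).
\]
The functions $\Phi_{2k+1,q}(s)$ are given recursively by equations \eqref{h}, \eqref{phi} and \eqref{Phi}. They depend only on $k$, $q$ and $p$, and their values at $s=0$ are rational.
\end{theo}

The residues are universal multiples of heat coefficients of $W$, so the singular term is a universal combination of local Riemannian invariants.

\begin{theo}\label{t2}
The singular term is the anomaly boundary term: ${\rm S}(\partial C_lW)=A_{\rm BM,abs}(\partial C_lW)$.
\end{theo}

The formula for spheres \cite[Theorem 1.2]{HS2} follows in a few lines.

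\begin{corol}\label{c1}
For the round sphere $S_a^{2p-1}$ of radius $a$,
\[
\log T_{\rm abs}(C_lS_a^{2p-1})=\frac12\log\Vol(C_lS_a^{2p-1})+A_{\rm BM,abs}(\partial C_lS_a^{2p-1}),
\]
and
\[
A_{\rm BM,abs}(\partial C_lS_a^{2p-1})=\frac{(2p-1)!}{4^p(p-1)!}\sum_{j=0}^{p-1}\frac{a^{2j+1}}{(p-1-j)!(2j+1)}\sum_{k=0}^j\frac{(-1)^{j-k}2^{k+1}}{(j-k)!(2k+1)!!}.
\]
\end{corol}

The proof rests on two observations. First, each eigenvalue $\lambda$ of the section contributes to $t(s)$ a multiple of $\lambda^{-s}$, plus a function with a double zero at $s=0$. The former terms add up to half the torsion of the boundary. The latter affect $t'(0)$ only through the pole created by summing over $\lambda$, and this gives the singular term. Second, in the singular term the residue at $j+\frac12$ of the coexact zeta function in degree $q$ is weighted by $(-1)^q$ times a polynomial in $q$ of degree $2j$. By Patodi's cancellation such a sum depends only on the leading coefficient of the polynomial, and it is a Berezin integral. The result agrees term by term with the definition of $A_{\rm BM,abs}$.

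Several ingredients come from earlier work. The splitting of the de Rham complex in Section \ref{s3} is Cheeger's separation of variables, in the form used by Vertman \cite{Ver1,Ver2}, who credits Lesch. Rescaling by the order of the Bessel function and subtracting a finite expansion is the method of \cite{BKD,Spr}. Deriving such an expansion from a Riccati equation is a classical form of the WKB method. The cancellation that produces the torsion of the section is found in \cite[Section 7]{HS2}. The leading coefficient in equation \eqref{F} was obtained by induction in \cite[Section 6.2]{HS2}, and \cite[Section 8]{HS2} shows that it alone matters for spheres. Lemma \ref{patodi} is a known variant of Patodi's theorem \cite{Pat}; see \cite{Don,GS} for results of this kind, and \cite{BZ} for the use of Berezin integrals. We prove it by the usual filtration argument \cite{BGV}. What we add is its application to the singular term, and the short route to Theorem \ref{t1} through Lemma \ref{mode}.

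The two theorems are proved from Hodge theory, the construction of the heat kernel on a closed manifold, and elementary properties of Bessel functions of fixed order.

\section{Preliminaries and notation}
\label{s2}

\subsection{Berezin integrals and the anomaly boundary term}

Let $e_1,\dots,e_m$ be a local oriented orthonormal frame of $(W,g)$, with dual frame $e^1,\dots,e^m$. The curvature forms are $\Theta_{ij}=g(R(\cdot,\cdot)e_j,e_i)$, where $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. We work in the exterior algebra on the $e^i$ and on a second set of generators $\hat e^i$. The Berezin integral $\int^B$ takes the coefficient of $\hat e^1\cdots\hat e^m$ and multiplies it by $(-1)^{m(m+1)/2}\pi^{-m/2}$. Thus
\beq\label{ber}
\int^B\prod_{i=1}^m(-e^i\hat e^i)=\pi^{-m/2}\,dvol_g.
\eeq
The second fundamental form and the curvature of $\partial C_lW$ are represented by the commuting elements
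\[
\cS=-\frac12\sum_i e^i\hat e^i,\qquad \hat\Theta=\frac12\sum_{i,j}\Theta_{ij}\,\hat e^i\hat e^j.
\]
With the sign conventions of \cite[Sections 2.6 and 4.2]{HS2}, the term of Br\"uning and Ma is defined by
\[
A_{\rm BM,abs}(\partial C_lW)=\frac14\int_W\int_0^1\int^B\e^{-\frac12\hat\Theta-u^2\cS^2}\sum_{n=1}^\infty\frac{u^{n-1}\cS^n}{\Gamma(\frac n2+1)}\,du.
\]
Set
\[
K_n=\int_W\int^B\cS^n\e^{-\frac12\hat\Theta}.
\]
This vanishes unless $n$ is odd and $n\le m$. Expanding $\e^{-u^2\cS^2}$ and integrating in $u$, we get
\beq\label{A}
A_{\rm BM,abs}(\partial C_lW)=\frac14\sum_{j=0}^{p-1}\sum_{k=0}^j\frac{(-1)^{j-k}}{(j-k)!\,\Gamma(k+\frac32)}\,\frac{K_{2j+1}}{2j+1}.
\eeq

\subsection{The zeta functions of the section}

For $0\le q\le m-1$, let $\Sigma_q$ be the list of the eigenvalues of $\tilde\Delta^{(q)}$ on coexact forms, repeated according to multiplicity, and put
\[
\zeta_q(s)=\sum_{\lambda\in\Sigma_q}\lambda^{-s},\qquad \eta_q(s)=\sum_{\lambda\in\Sigma_q}(\lambda+\alpha_q^2)^{-s}.
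\]
These series converge for $\Re s>m/2$. By Hodge duality and the definition of $\alpha_q$,
\beq\label{dual}
\Sigma_{m-1-q}=\Sigma_q,\qquad \alpha_{m-1-q}=-\alpha_q.
\eeq
The Hodge decomposition gives $\zeta(s,\tilde\Delta^{(q)})=\zeta_q(s)+\zeta_{q-1}(s)$, with $\zeta_{-1}=\zeta_m=0$. Hence
\beq\label{TW}
(-1)^q\zeta_q(s)=\sum_{i=0}^q(-1)^i\zeta(s,\tilde\Delta^{(i)}),\qquad
\log T(W,l^2g)=-\frac12\frac{d}{ds}\Big|_{s=0}l^{2s}\sum_{q=0}^{m-1}(-1)^q\zeta_q(s).
\eeq
By the heat expansion, $\zeta_q$ is meromorphic, with at most simple poles at $\frac m2,\frac m2-1,\dots$. None of these points is an integer. The same holds for $\eta_q$. Indeed, after removing the finitely many $\lambda\le\alpha_q^2$ from both series, we have $\eta_q(s)=\sum_{i\geq0}\binom{-s}{i}\alpha_q^{2i}\zeta_q(s+i)$. This also gives
\beq\label{shift}
\Res_{s=k+\frac12}\eta_q(s)=\sum_{j=k}^{p-1}\binom{-\frac12-k}{j-k}\alpha_q^{2(j-k)}\Res_{s=j+\frac12}\zeta_q(s).
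\eeq

\subsection{An integral transform}

Suppose that $f(y)$ is holomorphic on a half plane $\Re y\le c$ with $c>0$, and is $O(|y|^\beta)$ at infinity there. Using the principal branch of the power, define
\[
\cM f(s)=\frac1{2\pi i}\int_{c-i\infty}^{c+i\infty}y^{-s-1}f(y)\,dy.
\]
This is holomorphic for $\Re s>\beta$, and it does not change if $c$ is replaced by a smaller positive number. From now on $w=(1-y)^{-1/2}$.

\begin{lem}\label{M}
The transform $\cM$ has the following properties.
\begin{enumerate}
\item If $\beta<0$, then $\cM f(0)=f(0)$.
\item If $f(y)=\sum_k\log(1-y/b_k)$, with $b_k>0$ and $\sum_k b_k^{-1}<\infty$, then $s\cM f(s)=-\sum_kb_k^{-s}$ for $\Re s>1$.
\item For $n\geq1$, $\cM(w^n)(s)=\dfrac{\Gamma(s+\frac n2)}{\Gamma(s+1)\Gamma(\frac n2)}$. In particular, $\cM(w^{n+2}-w^n)(s)=\dfrac{2s}n+O(s^2)$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), close the contour to the left. For (2), take $c<\min b_k$. The bound $|\log(1-y/b_k)|\le|y|/(b_k-c)$ allows us to work term by term. Integrating by parts and closing the contour to the right, the $k$-th term is $\frac1{2\pi i}\int y^{-s}(y-b_k)^{-1}dy=-b_k^{-s}$. For (3), let $\Re s>0$, insert $w^n=\Gamma(\frac n2)^{-1}\int_0^\infty t^{\frac n2-1}\e^{-t(1-y)}dt$, and use Laplace's formula $\frac1{2\pi i}\int y^{-s-1}\e^{ty}dy=t^s/\Gamma(s+1)$.
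\end{proof}

\section{The Laplace operator and the torsion zeta function of the cone}
\label{s3}

Let $j_{\mu,k}$ and $\hat j_{\mu,\alpha,k}$, $k\geq 1$, be the positive zeros of $J_\mu(z)$ and of $\hat J_{\mu,\alpha}(z)=\alpha J_\mu(z)+zJ_\mu'(z)$. For $\lambda>0$, $\alpha\in\R$ and $\mu=\sqrt{\lambda+\alpha^2}$, and for a positive integer $\nu$, set
\[
Z_{\lambda,\alpha}(s)=\sum_{k=1}^\infty\left(2j_{\mu,k}^{-2s}-\hat j_{\mu,\alpha,k}^{-2s}-\hat j_{\mu,-\alpha,k}^{-2s}\right),\qquad
z_\nu(s)=\sum_{k=1}^\infty\left(j_{\nu,k}^{-2s}-j_{\nu-1,k}^{-2s}\right).
\]
The next formula is also the starting point of the calculation in \cite[Section 6]{HS2}. We include a proof.

\begin{lem}\label{tz}
Let $t_q(s)=\sum_{\lambda\in\Sigma_q}Z_{\lambda,\alpha_q}(s)$. For large $\Re s$,
\[
t(s)=\frac{l^{2s}}4\sum_{q=0}^{m-1}(-1)^qt_q(s)+\frac{l^{2s}}2\sum_{q=0}^{p-1}(-1)^{q+1}r_q\,z_{p-q}(s).
\]
\end{lem}

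\begin{proof}
By scaling we may assume $l=1$. Let $\varphi$ run through an orthonormal basis of eigenforms for the coexact and the harmonic forms on $W$. Call the \emph{block} of $\varphi$ the space of $L^2$ combinations of
\[
\varphi,\qquad d\varphi,\qquad dx\wedge\varphi,\qquad dx\wedge d\varphi,
\]
with coefficients depending on $x$. The space of $L^2$ forms on the cone is the orthogonal sum of the blocks. The projections onto them preserve smooth forms with compact support and commute with $d$ and with its formal adjoint. So they commute with $d_{\max}$ and with the minimal extension $d_{\min}$.

Let $\varphi$ have degree $q$ and eigenvalue $\lambda$, and write $\alpha=\alpha_q$. In the lowest degree of its block, $\Delta_{\rm abs}$ is the operator of the quadratic form
\beq\label{form}
\|d(f\varphi)\|^2=\int_0^1\left(|f'|^2+\lambda x^{-2}|f|^2\right)x^{1-2\alpha}dx\qquad\text{in }L^2(x^{1-2\alpha}dx),
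\eeq
on its maximal domain. Since $d_{\max}^*=\pm\star d_{\min}\star$, the Hodge star turns the highest degree of the block into a problem of the same kind on the minimal domain. In that problem $\varphi$ is replaced by the Hodge dual on $W$ of $d\varphi$ if $\lambda>0$, and of $\varphi$ if $\lambda=0$.

Suppose $\lambda>0$. Because of the term $\lambda x^{-2}|f|^2$, the maximal domain embeds compactly in $L^2$, and the functions vanishing near $0$ are dense in it. So the spectrum is discrete, and the eigenfunctions are the solutions of the differential equation for which \eqref{form} is finite and $f'(1)=0$ (maximal domain) or $f(1)=0$ (minimal domain). For the eigenvalue $\kappa^2$ the solutions are spanned by $x^\alpha J_\mu(\kappa x)$ and $x^\alpha Y_\mu(\kappa x)$, and finiteness excludes the second. Thus the eigenvalues are $\hat j^2_{\mu,\alpha,k}$ in degree $q$ and $j_{\mu,k}^2$ in degree $q+2$. As in any Hilbert complex with three terms, the positive spectrum in the middle degree is the union of these two lists. The contribution of the block to $t(s)$ is therefore
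\[
\frac{(-1)^q}2\sum_k\left(j_{\mu,k}^{-2s}-\hat j_{\mu,\alpha_q,k}^{-2s}\right).
\]
All these eigenvalues exceed $\lambda$ by \eqref{form}, and $\hat j_{\mu,\alpha,k+1}\geq j_{\mu,k}\geq j_{0,k}$ by the min-max principle. So the sum over the blocks converges for large $\Re s$. Averaging over the degrees $q$ and $m-1-q$, which have the same parity, and using \eqref{dual}, we obtain the first term of the formula.

Suppose $\lambda=0$ and $q\le p-1$, and put $\nu=p-q$. Then \eqref{form} is the Dirichlet integral of a radial function on the unit ball of $\R^{2\nu}$, in which the origin has capacity zero. The two domains give the radial Neumann and Dirichlet problems of the ball. The regular solution $x^{1-\nu}J_{\nu-1}(\kappa x)$ has derivative $-\kappa x^{1-\nu}J_\nu(\kappa x)$, so the positive eigenvalues are $j_{\nu,k}^2$ and $j_{\nu-1,k}^2$ respectively. The block of a harmonic form has two degrees, with the same positive spectrum. Hence a harmonic form of degree $q$ contributes $\frac12(-1)^{q+1}\sum_kj_{\nu,k}^{-2s}$, and one of degree $m-q$ contributes $\frac12(-1)^q\sum_kj_{\nu-1,k}^{-2s}$. Since $r_{m-q}=r_q$, this gives the second term.
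\end{proof}

\begin{rem}\label{zeros}
The function $z^{-\mu}\hat J_{\mu,\alpha}(z)$ is entire of order $\frac12$ in $z^2$, and it is not zero at the origin because $\mu>|\alpha|$. Any complex zero $\kappa$ produces an eigenfunction of \eqref{form}, so $\kappa^2$ is real and larger than $\lambda$. The zero is simple, since $z\hat J'_{\mu,\alpha}=\alpha\hat J_{\mu,\alpha}+(\lambda-z^2)J_\mu$. By Hadamard's theorem the function is a constant multiple of $\prod_k(1-z^2/\hat j^2_{\mu,\alpha,k})$. The corresponding product for $z^{-\mu}J_\mu(z)$ is classical \cite{Wat}.
\end{rem}

\begin{rem}
The Hodge star exchanges $\Delta^{(q)}_{\rm abs}$ and $\Delta_{\rm rel}^{(2p-q)}$, the Laplace operator of $d_{\min}$. Each block contributes zero to $\sum_q(-1)^q\zeta(s,\Delta_{\rm abs}^{(q)})$. Hence $\log T_{\rm rel}(C_lW)=-\log T_{\rm abs}(C_lW)$, and the theorems determine the relative torsion too.
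\end{rem}

\section{The analytic torsion, and the proof of Theorem \ref{t1}}
\label{s4}

\subsection{The contribution of a single eigenvalue}

Besides the product formulas, we need the following classical estimate \cite{Wat}. For fixed order $\mu$, both $I_\mu(z)$ and $I_\mu'(z)$ are equal to
\beq\label{hankel}
(2\pi z)^{-1/2}\e^z\left(1+O(1/z)\right),\qquad z\to\infty,\quad|\arg z|\le\pi/3.
\eeq

\begin{lem}\label{har}
The function $z_\nu$ extends holomorphically to $\Re s>-\frac12$, and $z_\nu(s)=-\frac12(2\nu)^{-2s}+O(s^2)$ at $s=0$.
\end{lem}

\begin{proof}
With $z=\sqrt{-y}$, the product formula gives
\[
\frac{2\nu I_\nu(z)}{zI_{\nu-1}(z)}\left(1+\frac{z^2}{4\nu^2}\right)^{1/2}=\left(1-\frac y{4\nu^2}\right)^{1/2}\prod_k\frac{1-y/j_{\nu,k}^2}{1-y/j_{\nu-1,k}^2}.
\]
Let $f(y)$ be the logarithm of the right side, taken factor by factor, on a half plane $\Re y\le c$ with $c>0$ small. Then $f(0)=0$, and $f$ is real for $y<0$. By \eqref{hankel} the left side is $1+O(|y|^{-1/2})$, so $f=O(|y|^{-1/2})$. Lemma \ref{M} gives $s\cM f(s)=-z_\nu(s)-\frac12(2\nu)^{-2s}$ and $\cM f(0)=0$.
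\end{proof}

We treat $Z_{\lambda,\alpha}$ in the same way. Put
\[
\ep=\frac1\mu,\qquad z=\mu\sqrt{-y},\qquad v(y)=\frac{zI_\mu'(z)}{\mu I_\mu(z)}.
\]
The function $v$ is meromorphic in $y$, and $v(0)=1$. By Remark \ref{zeros},
\beq\label{prod}
\frac{v^2-\ep^2\alpha^2}{1-y-\ep^2\alpha^2}=\frac1{1-\mu^2y/\lambda}\prod_k\frac{(1-\mu^2y/\hat j^2_{\mu,\alpha,k})(1-\mu^2y/\hat j^2_{\mu,-\alpha,k})}{(1-\mu^2y/j^2_{\mu,k})^2}.
\eeq
Let $E_\lambda(y)$ be the logarithm of \eqref{prod}, again taken factor by factor. It is holomorphic on some half plane $\Re y\le c$ with $c>0$.

\begin{lem}\label{mode}
We have $E_\lambda(0)=0$ and $E_\lambda(y)=O(|y|^{-1/2})$ at infinity. For $\Re s>1$,
\[
Z_{\lambda,\alpha}(s)=-\lambda^{-s}+s\,\mu^{-2s}\cM E_\lambda(s).
\]
\end{lem}

\begin{proof}
The function $E_\lambda$ vanishes at $0$ and is real for $y<0$. By \eqref{hankel}, the left side of \eqref{prod} is $1+O(|y|^{-1/2})$. This gives the estimate. The formula is Lemma \ref{M}(2), applied to the right side.
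\end{proof}

\subsection{The expansion for large eigenvalues}

Bessel's equation is equivalent to the Riccati equation
\beq\label{ric}
2\ep y\,v'+v^2=1-y.
\eeq
Since $2y\,dw/dy=w^3-w$, the substitution $v=h/w$ turns it into
\beq\label{h}
h^2=1+\ep\,(w^3-w)(h-w\,\partial_wh).
\eeq
Comparing powers of $\ep$ shows that \eqref{h} has a unique formal solution $h=1+\sum_{n\geq1}h_n(w)\ep^n$, and that each $h_n$ is a rational polynomial divisible by $w^3-w$. The left side of \eqref{prod} equals $1+((wv)^2-1)/(1-\ep^2\alpha^2w^2)$. Accordingly, we define $\phi_n\in(w^3-w)\,\Q[w,\alpha^2]$ by
\beq\label{phi}
\sum_{n\geq1}\phi_n(w,\alpha)\ep^n=\log\left(1+\frac{h^2-1}{1-\ep^2\alpha^2w^2}\right).
\eeq

\begin{lem}\label{exp}
Fix $\alpha$. For large $\lambda$, the function $E_\lambda$ is holomorphic on $\Pi=\{\Re y\le\frac12\}$, and
\[
R_\lambda(y):=E_\lambda(y)-\sum_{n=1}^m\phi_n(w,\alpha)\mu^{-n}=O(\mu^{-m-1}|w|),
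\]
uniformly in $\lambda$ and in $y\in\Pi$.
\end{lem}

\begin{proof}
On $\Pi$ we have $|w|\le\sqrt2$ and $\Re(1/w)\geq1/\sqrt2$. Let $H=1+\sum_{n=1}^mh_n\ep^n$ and $V=H/w$. Then $V=1$ at $y=0$. Also $V=1/w+O(\ep)$, so $\Re V\geq\frac12$ on $\Pi$ for small $\ep$. The error made by $V$ in equation \eqref{ric} is
\[
\theta=2\ep yV'+V^2-(1-y)=w^{-2}\left(H^2-1-\ep(w^3-w)(H-w\,\partial_wH)\right).
\]
The bracket contains only terms of order at least $m+1$ in $\ep$, and each of them is divisible by $w^2$. Hence $|\theta|<b$ on $\Pi$, where $b=C\ep^{m+1}$ for a constant $C$. We may assume $b\le\frac14$.

The difference $X=v-V$ vanishes at $y=0$ and satisfies $2\ep yX'=-2VX-X^2-\theta$. Along a segment in $\Pi$ starting at $0$, with $\rho=|y|$, this gives
\[
\ep\rho\,\partial_\rho|X|^2\le-|X|^2+|X|^3+|\theta||X|.
\]
The right side is negative when $|X|=2b$, so there is no first point of the segment at which $|X|=2b$. Thus $v$ has no poles in $\Pi$, and $wv=H+O(\ep^{m+1}|w|)$ there. In particular $wv=1+O(\ep|w|)$. So $E_\lambda$ is holomorphic on $\Pi$, and
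\[
E_\lambda=\log\left(1+\frac{H^2-1}{1-\ep^2\alpha^2w^2}\right)+O(\ep^{m+1}|w|).
\]
This logarithm, divided by $w$, is holomorphic in $(\ep,w)$ for $|w|<2$ and small $\ep$. Taylor's formula in $\ep$ finishes the proof.
\end{proof}

\begin{lem}\label{lead}
For every $n$, $\cM\phi_n(0)=0$. The number $F_k(\alpha)=(\cM\phi_{2k+1})'(0)$ is a rational polynomial in $\alpha^2$, and
\beq\label{F}
F_k(\alpha)=\frac2{2k+1}\alpha^{2k}+\text{terms of lower degree}.
\eeq
\end{lem}

\begin{proof}
Each $\phi_n$ is a combination of the polynomials $w^{i+2}-w^i$, $i\geq1$, with coefficients in $\Q[\alpha^2]$. So the first two claims follow from Lemma \ref{M}(3). If $\ep\alpha$ is regarded as an independent variable, the right side of \eqref{phi} is
\[
\ep\,\frac{w^3-w}{1-(\ep\alpha)^2w^2}+O(\ep^2).
\]
Hence $\phi_{2k+1}$ is $\alpha^{2k}(w^{2k+3}-w^{2k+1})$ plus terms of lower degree in $\alpha$, and Lemma \ref{M}(3) gives \eqref{F}.
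\end{proof}

Let $\delta_q=1$ for $q<p-1$, and $\delta_{p-1}=\frac12$. The functions in Theorem \ref{t1} are
\beq\label{Phi}
\Phi_{2k+1,q}(s)=\delta_q\,\Gamma(s)\,\cM\big(\phi_{2k+1}(w,\alpha_q)\big)(s),\qquad\text{so that}\quad\Phi_{2k+1,q}(0)=\delta_qF_k(\alpha_q).
\eeq

\begin{rem}
These are the functions with the same name in \cite[Section 6]{HS2}. There one takes the coefficient of $\mu^{-2k-1}$ in
\[
\delta_q\log\frac{v^2-\ep^2\alpha_q^2}{(1-y)(1-\ep^2\alpha_q^2)},
\]
and replaces $w^n$ by $\Gamma(s+\frac n2)/(s\Gamma(\frac n2))$. This logarithm differs from $\delta_qE_\lambda$ by an even function of $\ep$, and the replacement is $\Gamma(s)\cM$. For example, \eqref{h} and \eqref{phi} give $F_0=2$ and $F_1=\frac23\alpha^2+\frac4{315}$, in agreement with the values in \cite[Section 9]{HS2}.
\end{rem}

\subsection{The sum over the eigenvalues}

\begin{prop}\label{tq}
The function $t_q$ extends meromorphically to $\Re s>-\frac12$, and near $s=0$
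\[
t_q(s)=-\zeta_q(s)+s\sum_{k=0}^{p-1}F_k(\alpha_q)\Res_{s=k+\frac12}\eta_q(s)+O(s^2).
\]
\end{prop}

\begin{proof}
Take $\alpha=\alpha_q$. By Lemma \ref{mode}, for large $\Re s$,
\[
t_q(s)=-\zeta_q(s)+s\sum_{n=1}^m\cM\phi_n(s)\,\eta_q\!\left(s+\frac n2\right)+s\sum_{\lambda\in\Sigma_q}\mu^{-2s}\cM R_\lambda(s).
\]
For every $\lambda$, the remainder $R_\lambda$ is $O(|y|^{-1/2})$ and vanishes at $y=0$. So $\cM R_\lambda$ is holomorphic for $\Re s>-\frac12$ and vanishes at $s=0$. For large $\lambda$ we compute it on the line $\Re y=\frac12$, and Lemma \ref{exp} shows that it is $O(\mu^{-m-1})$, locally uniformly in $s$. Hence the last series converges to a holomorphic function on $\Re s>-\frac12$, and the last term is $O(s^2)$.

In the middle sum, $s\cM\phi_n(s)=s^2(\cM\phi_n)'(0)+O(s^3)$ by Lemma \ref{lead}. The factor $\eta_q(s+\frac n2)$ is regular at $s=0$ for even $n$, and has at most a simple pole for $n=2k+1$. The formula follows.
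\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Substituting Lemma \ref{har} and Proposition \ref{tq} in Lemma \ref{tz}, and using \eqref{shift}, we find
\[
t(s)=\frac14\sum_{q=0}^{p-1}(-1)^qr_q\left(\frac{2(p-q)}l\right)^{-2s}-\frac{l^{2s}}4\sum_{q=0}^{m-1}(-1)^q\zeta_q(s)+s\,{\rm S}+O(s^2),
\]
where
\beq\label{S}
{\rm S}=\frac14\sum_{j=0}^{p-1}\sum_{k=0}^j\binom{-\frac12-k}{j-k}\sum_{q=0}^{m-1}(-1)^qF_k(\alpha_q)\,\alpha_q^{2(j-k)}\Res_{s=j+\frac12}\zeta_q(s).
\eeq
Differentiate at $s=0$. The first sum gives the term with the Betti numbers, and the second gives $\frac12\log T(W,l^2g)$ by \eqref{TW}. In \eqref{S} the terms with indices $q$ and $m-1-q$ are equal, by \eqref{dual}. So we may restrict to $q\le p-1$ and insert the weight $2\delta_q$. Equations \eqref{Phi} and \eqref{TW} then show that ${\rm S}$ is the term ${\rm S}(\partial C_lW)$ of the statement.
\end{proof}

\section{The proof of Theorem \ref{t2}}
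\label{s5}

\subsection{A cancellation lemma}

Let $\cN$ act on the $q$-forms of $W$ as multiplication by $\frac m2-q$. We write $\Str$ for the trace weighted by $(-1)^q$, and $\str$ for its pointwise version.

\begin{lem}\label{patodi}
For every integer $n\geq0$, $\ \lim_{t\to0^+}t^{n/2}\Str(\cN^n\e^{-t\tilde\Delta})=K_n$.
\end{lem}

\begin{proof}
Let $a_i^*$ be exterior multiplication by $e^i$, and $a_i$ contraction with $e_i$. These operators generate ${\rm End}(\Lambda T^*W)$, and anticommute up to scalars. Filter this algebra by the degree in the generators. The associated graded algebra is an exterior algebra, which we identify with the one of Section \ref{s2} by $a_i^*\mapsto e^i$, $a_i\mapsto\frac12\hat e^i$. An element $P$ of degree at most $d$ then has a symbol $\sigma_d(P)$, and symbols are multiplicative.

The products $u_1\cdots u_m$, with $u_i\in\{1,a_i,a_i^*,-a_i^*a_i\}$, form a basis. All of them have zero supertrace, except $\prod_i(-a_i^*a_i)$, which has supertrace $1$ and symbol $2^{-m}\prod_i(-e^i\hat e^i)$. So $\str$ vanishes in degree less than $2m$, and by \eqref{ber}
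\beq\label{str}
(4\pi)^{-m/2}\str(P)\,dvol_g=\int^B\sigma_{2m}(P).
\eeq

Since $\cN=\frac m2-\sum_ia_i^*a_i$, we have $\sigma_2(\cN)=\cS$. The Weitzenb\"ock formula reads
\[
\tilde\Delta=\nabla^*\nabla+\cR,\qquad\cR=-\sum_{i,j,k,h}\Theta_{kh}(e_i,e_j)\,a_i^*a_ja_k^*a_h.
\]
The first Bianchi identity gives $\sum_{i,k}\Theta_{kh}(e_i,e_j)e^ie^k=\Theta_{jh}$, and hence
\[
\sigma_4(\cR)=\frac14\sum_{i,j,k,h}\Theta_{kh}(e_i,e_j)\,e^ie^k\hat e^j\hat e^h=\frac12\hat\Theta.
\]

Take normal coordinates $\xi$ at a point of $W$, and trivialize the bundle by radial parallel transport. By the standard construction \cite[Theorems 2.26 and 2.30]{BGV}, the heat kernel on the diagonal has the uniform asymptotic expansion $(4\pi t)^{-m/2}\sum_kt^kU_k(0)$, where
\[
U_0=1,\qquad U_k(\xi)=-\int_0^1u^{k-1}(LU_{k-1})(u\xi)\,du,\qquad L=(\det g)^{1/4}\circ\tilde\Delta\circ(\det g)^{-1/4}.
\]
In this trivialization the $a_i$ and $a_i^*$ are constant, and $\nabla_{\partial_i}=\partial_i+\omega_i$, where $\omega_i$ has degree at most $2$ and vanishes at $\xi=0$. Up to operators that raise the degree by at most $2$, the operator $L$ is therefore multiplication by $\cR-\sum g^{ij}\omega_i\omega_j$. This element has degree at most $4$, and equals $\cR$ at $\xi=0$. By induction, $U_k(\xi)$ has degree at most $4k$. Since $U_k(0)=-\frac1k(LU_{k-1})(0)$, we also get
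\[
\sigma_{4k}(U_k(0))=\frac1{k!}\left(-\frac12\hat\Theta\right)^k.
\]

Now $t^{n/2}\Str(\cN^n\e^{-t\tilde\Delta})$ has the expansion
\[
\sum_{k\geq0}t^{(n+2k-m)/2}\,(4\pi)^{-m/2}\int_W\str(\cN^nU_k(0))\,dvol_g.
\]
The terms with $n+2k<m$ vanish, because $\cN^nU_k(0)$ has degree less than $2m$. Those with $n+2k>m$ tend to zero. If $n+2k=m$, the term equals $K_n$ by \eqref{str}. If there is no such $k$, the limit and $K_n$ are both zero.
\end{proof}

\begin{corol}\label{res}
Let $j\geq0$, and let $P(\alpha)=c\,\alpha^{2j}+\cdots$ be a polynomial of degree at most $2j$. Then
\[
\sum_{q=0}^{m-1}(-1)^qP(\alpha_q)\Res_{s=j+\frac12}\zeta_q(s)=\frac{c}{\Gamma(j+\frac12)}\,\frac{K_{2j+1}}{2j+1}.
\]
\end{corol}

\begin{proof}
Choose a polynomial $G$ with $G(\frac12-\alpha)-G(-\frac12-\alpha)=P(\alpha)$. Then $G(u)$ is $\frac c{2j+1}u^{2j+1}$ plus terms of lower degree. Each $\lambda\in\Sigma_q$ occurs once in degree $q$, where $\cN=\frac12-\alpha_q$, and once in degree $q+1$, where $\cN=-\frac12-\alpha_q$. Therefore
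\[
\sum_{q=0}^{m-1}(-1)^qP(\alpha_q)\sum_{\lambda\in\Sigma_q}\e^{-t\lambda}=\Str\big(G(\cN)\e^{-t\tilde\Delta}\big)+\text{constant},
\]
where the constant comes from the harmonic forms. By Lemma \ref{patodi}, the coefficient of $t^{-j-\frac12}$ on the right is $cK_{2j+1}/(2j+1)$. The Mellin transform of the left side is $\Gamma(s)\sum_q(-1)^qP(\alpha_q)\zeta_q(s)$, and this coefficient is its residue at $s=j+\frac12$.
\end{proof}

\subsection{Conclusion}

By \eqref{F}, the polynomial $F_k(\alpha)\alpha^{2(j-k)}$ has degree $2j$ and leading coefficient $\frac2{2k+1}$. Apply Corollary \ref{res} to the inner sum of \eqref{S}. Since
\[
\binom{-\frac12-k}{j-k}=\frac{(-1)^{j-k}\,\Gamma(j+\frac12)}{(j-k)!\,\Gamma(k+\frac12)},
\]
the result is
\[
{\rm S}(\partial C_lW)=\frac14\sum_{j=0}^{p-1}\sum_{k=0}^j\frac{(-1)^{j-k}}{(j-k)!\,\Gamma(k+\frac32)}\,\frac{K_{2j+1}}{2j+1}.
\]
This is the right side of \eqref{A}, and Theorem \ref{t2} is proved. \qed

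\section{The proof of Corollary \ref{c1}}
\label{s6}

The torsion of a round sphere of odd dimension equals its volume \cite{MS}. For $W=S_a^{2p-1}$, the first two terms in Theorem \ref{t1} therefore add up to
\[
\frac12\log\left(\frac l{2p}\Vol(S_{la}^{2p-1})\right)=\frac12\log\Vol(C_lS_a^{2p-1}).
\]
With Theorem \ref{t2}, this gives the first formula. Next, $\Theta_{ij}=a^{-2}e^ie^j$, so $-\frac12\hat\Theta=a^{-2}\cS^2$. By \eqref{ber}, $\int^B\cS^m=m!\,(4\pi)^{-m/2}dvol_g$, and $\Vol(S_a^{2p-1})=2\pi^pa^m/(p-1)!$. Hence
\[
K_{2j+1}=\frac{a^{-2(p-1-j)}}{(p-1-j)!}\int_W\int^B\cS^m=\frac{4\sqrt\pi\,(2p-1)!}{4^p(p-1)!}\,\frac{a^{2j+1}}{(p-1-j)!}.
\]
Substituting this and $\Gamma(k+\frac32)=2^{-k-1}(2k+1)!!\sqrt\pi$ in \eqref{A}, we obtain the second formula. \qed

\end{document}
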